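\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ct}{\operatorname{ct}}
\title{Lines on hypersurfaces: congruences and equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification}. 14N10, 11A07, 11B50, 11B85}}

\begin{abstract}
\noindent
Let $v_n$ count the lines on a general hypersurface of degree $2n-3$ in
$\mathbb P^n$. Gr\"unberg and Moree found the distribution of $v_n$ modulo
powers of two and asked what happens for an odd prime $p$. We prove that the
number of $n\le X$ with $p^j\,\|\,v_n$ has exact order $X^{\theta_p}(\log X)^j$,
where $\theta_p<1$, and that the quotients $v_n/p^j$ are equidistributed over
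the units modulo $2^qp^e$. We also extend their congruence for
$v_{(p+3)/2+rp}$ to all odd primes $p\ge r$, and show that it fails for
$p=r-1\ge5$, contrary to a suggestion of theirs.
\end{abstract}

\noindent A general complex hypersurface of degree $D=2n-3$ in $\mathbb P^n$
contains a finite number $v_n$ of lines. By a formula of van der Waerden and
Zagier (see \cite{GM}),
\begin{equation}\label{def}
v_n=\Big[(1-x)\prod_{j=0}^{D}(D-j+jx)\Big]_{x^{n-1}},
\end{equation}
the brackets indicating the extraction of a coefficient. With $v_1=1$, the
sequence begins $1,1,27,2875,698005$. This paper determines how it is
distributed in residue classes. Throughout, $p$ is an odd prime and $\nu_p$ is
the $p$-adic valuation.

\section{Introduction}

The arithmetic of $v_n$ was investigated by Gr\"unberg and Moree \cite{GM}.
Their Theorem 1 (parts 1, 8 and 10) states that $v_n$ is odd and that
\begin{equation}\label{two}
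v_{n+2^q}\equiv v_n,\qquad v_{n+2^{q-1}}\equiv v_n+2^{q-1}\pmod{2^q}
\qquad(q\ge2).
\end{equation}
Hence $v_n$ is equidistributed over the odd classes modulo $2^q$. Modulo $p$,
that theorem evaluates $v_n$ when $p\mid D$, and for finitely many other $n$.
At the end of their Section 3.2 they ask whether the residue zero has density
one, and whether the non-zero residues are equidistributed. We answer both
questions affirmatively for every odd prime, and treat its powers as well.

The model for these questions is the middle binomial coefficient, whose values
prime to $p$ are equidistributed modulo $p^e$ by Berend and Harmse \cite{BH};
see also Moshe \cite{Mo}. Lucas's theorem makes that sequence a product over
digits modulo $p$. For $v_n$ one is led instead to products of singular matrices.
We obtain them by the method of Rowland and Zeilberger \cite{RZ} for constant
terms of powers of a Laurent polynomial, in the linear form given by Kohen
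\cite{Ko}. Kohen uses the fact that a run of zero digits acts with rank one,
which is basic here too. Once Lemmas \ref{values} and \ref{reduce} below are
known, the bare statement that zero has density one also follows from his
results. To describe the remaining sparse set we need in addition an
irreducibility property of the matrices (Lemmas \ref{span} and \ref{descent})
and two computations modulo $p^2$.

The results are stated in Section 2 and proved in Section 3. Section 4 says
what is left open.

\section{Congruences}

Following \cite{GM}, we arrange the residues of $v_n$ modulo $k$ in a table whose
$i$th row consists of $v_i,v_{i+k},v_{i+2k},\dots$. The table given there for
$k=5$ is
\begin{center}
\begin{tabular}{cccccccccc}
1&1&4&4&4&4&4&2&3&\dots\\
1&1&4&4&4&4&4&2&3&\dots\\
2&0&0&2&3&2&1&4&1&\dots\\
0&0&0&0&0&0&0&0&0&\dots\\
0&1&0&0&0&0&4&0&0&\dots
\end{tabular}
\end{center}
Our main theorem describes the long-run behaviour of such tables. Put
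$S_{p,j}=\{n\ge1:\nu_p(v_n)=j\}$, and let $S_{p,j}(X)$ be the number of its
elements up to $X$.

\begin{Thm}\label{main}
For every odd prime $p$ there is an algebraic integer $\rho=\rho_p$ with
$p-1\le\rho<p-\frac14$ such that, with $\theta=\theta_p=\log\rho/\log p$, the
following holds for every $j\ge0$ as $X\to\infty$.\\
{\rm 1.} We have $S_{p,j}(X)\asymp X^{\theta}(\log X)^j$.\\
{\rm 2.} Let $k=2^qp^e$ with $q\ge0$, $e\ge1$, and let $c$ be prime to $k$.
Then, for some $\eta=\eta(j,k)>0$,
$$\#\{n\le X:\ n\in S_{p,j},\ v_n/p^j\equiv c\ ({\rm mod}\ k)\}
=\frac{S_{p,j}(X)}{\varphi(k)}+O(X^{\theta-\eta}).$$
{\rm 3.} If $k$ is prime to $2p$, then $k\mid v_n$ for all but $o(S_{p,j}(X))$
of the $n\le X$ in $S_{p,j}$.
\end{Thm}
The number $\rho$ is constructed in Lemma \ref{count}. For example $\rho_3=2$,
and $\rho_5=4.1248\ldots$ is the largest root of $t^3-4t^2-t+2$. Parts 1 and 2
are proved in Section 3.3, and part 3 in Section 3.4.

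\begin{cor}\label{tables}
{\rm 1.} Let $k=2^qm$ with $m$ odd. The $n$ with $v_n\equiv c\pmod k$ have
density $1/\varphi(2^q)$ if $m\mid c$ and $\gcd(c,2^q)=1$, and density $0$
otherwise.\\
{\rm 2.} Every residue class modulo $p^e$ contains $v_n$ for infinitely many
$n$.\\
{\rm 3.} For $k\ge2$, the non-zero entries of the table modulo $k$ are
equidistributed over the $k-1$ non-zero classes if and only if $k$ is prime.
\end{cor}

Many zeros can be read off from the digits of $n$, much as in Kummer's theorem
on binomial coefficients.

\begin{Thm}\label{kummer}
If $n-1=\sum_i n_ip^i$ with $0\le n_i<p$, then
$$\nu_p(v_n)\ \ge\ \#\{i\ge0:\ n_i>n_{i+1}=(p-1)/2\}.$$
\end{Thm}
By the law of large numbers, for every $\varepsilon>0$ the right hand side
exceeds $(\frac{p-1}{2p^2}-\varepsilon)\log_pn$ for almost all $n$.

Finally we turn to the row of zeros, where $p\mid D$. Theorem 2 of \cite{GM}
provides rational numbers $C_r$, $r\ge1$, such that
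\begin{equation}\label{row}
v_{\frac{p+3}2+rp}\equiv C_r\,p^{2r+2}\pmod{p^{2r+3}}
\end{equation}
for all primes $p\ge2r+1$. The remark following it suggests that (\ref{row})
holds for all odd primes, and that the denominator of $C_r$ is a power of two.
(The text has `numerator', but the accompanying table shows what is meant.)
The second suggestion is correct and the first is not.

\begin{Thm}\label{zerorow}
Let $r\ge0$, $m=2r+1$ and $n=\frac{p+3}2+rp$. Put $B_h=(-1)^h\binom{2h}h$ and
$\prod_{j=0}^r(m^2+j(m-j)u)=\sum_{i=0}^rf_iu^i$.\\
{\rm 1.} For every $p\ge5$,
$$v_n\equiv-\frac{p\,(pm)!}{2\,m!}\sum_{i=0}^rf_iB_{n-r-1+i}\pmod{p^{2r+5}}.$$
For $p=3$ this holds modulo $p^{2r+4}$.\\
{\rm 2.} For $r\ge1$ we have
$C_r=\frac12B_r\sum_{h=0}^{r-1}f_{r-1-h}B_h16^{-h}$, and {\rm(\ref{row})} holds
for all odd primes $p\ge r$.\\
{\rm 3.} Congruence {\rm(\ref{row})} fails for $r=p+1$ whenever $p\ge5$, and
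for $r=11$ when $p=3$.
\end{Thm}

\section{Proofs of the theorems}
\subsection{Some generalities}

Let $R=\Z_{(p)}[x,x^{-1}]$, and write $\ct(f)$ for the constant term of $f$. We
call $f$ {\it symmetric} if $f(1/x)=f(x)$. It is then a polynomial in
$u=x-2+x^{-1}$, and its {\it degree} is the largest exponent of $x$ occurring.
The operator $U(\sum c_ix^i)=\sum c_{pi}x^i$ preserves symmetry and constant
terms, and $U(f(x^p)g)=f\,U(g)$. If $f\equiv g\pmod p$, then
$f^{p^{e-1}}\equiv g^{p^{e-1}}\pmod{p^e}$. In particular
\begin{equation}\label{frob}
f(x)^{p^e}\equiv f(x^p)^{p^{e-1}}\pmod{p^e}.
\end{equation}
Combining the factors $j$ and $D-j$ in (\ref{def}) (compare
\cite[Theorem 1]{AV}) gives
\begin{equation}\label{FD}
F_D:=x^{1-n}\prod_{j=0}^D(D-j+jx)=\prod_{j=0}^{n-2}\big(D^2+j(D-j)u\big),
\qquad v_n=-\tfrac12\ct(uF_D).
\end{equation}
If $p\mid D$, the factors with $p\mid j$ show that
\begin{equation}\label{trivial}
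\nu_p(v_n)\ge D/p+1 .
\end{equation}
The case $p\nmid D$ is governed by
$$E=x+x^2+\dots+x^{p-1},\qquad \Lambda=x^{-p}E^2,\qquad a(l)=\ct(\Lambda^l).$$
Here $\Lambda$ is symmetric of degree $p-2$. Our first lemma is a form of
Bauer's classical congruence; for $e=1$ compare \cite[Lemma 5]{GM}.

\begin{lem}\label{bauer}
If $p\nmid D$, the product of $D-j+jx$ over any $p^e$ consecutive integers $j$
is congruent to $(-DE)^{p^{e-1}}$ modulo $p^e$.
\end{lem}
{\it Proof}. Put $Y=x-1$ and $\Pi_e=\prod_{0\le j<p^e}(D+jY)$. Modulo $p$ we
have $\Pi_1\equiv D^p-DY^{p-1}\equiv-DE$. As $p$ is odd,
$\prod_{0\le i<p}(Z+ip^eY)\equiv Z^p\pmod{p^{e+1}}$. Therefore
$\Pi_{e+1}\equiv\Pi_e^p\pmod{p^{e+1}}$, and induction applies. \qed

We write $E_*=U(E^p)$. Its exponents lie in $[1,p-1]$, and
$E_*\equiv E\pmod p$.

\begin{lem}\label{values}
{\rm 1.} Modulo $p$ we have $a(1)\equiv-1$ and $a(l)\equiv2l-1$ for $p/2<l<p$.
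If $p\ge5$, then also $a(2)\equiv-1$.\\
{\rm 2.} We have $a(p)\equiv p-1\pmod{p^2}$.
\end{lem}
{\it Proof}. The coefficients of $\Lambda$ are $1,2,\dots,p-1,\dots,2,1$. So
$a(1)=p-1$ and $a(2)=2\sum_{i<p}i^2-(p-1)^2$, which gives the claims on these
two numbers. For odd $m$,
\begin{equation}\label{atone}
U(E^m)(1)=\frac1p\sum_{\zeta^p=1}E(\zeta)^m=\frac{(p-1)^m-(p-1)}p.
\end{equation}
Let $2l=p+m$ with $0<m<p$. Every exponent $i$ of $U(E^m)$ satisfies
$0<i<m<l<p$. Hence
$$a(l)=[E^pE^m]_{x^{pl}}\equiv[E\,U(E^m)]_{x^l}=U(E^m)(1)\equiv m-1\pmod p.$$
Finally, $(E^p-E(x^p))^2\equiv0\pmod{p^2}$ gives
$$a(p)\equiv2[EE_*]_{x^p}-[E^2]_{x^p}=2E_*(1)-(p-1)\pmod{p^2},$$
and $E_*(1)\equiv p-1\pmod{p^2}$ by (\ref{atone}). \qed

\subsection{The sequence $a(l)$ modulo primes}

In this subsection all coefficients lie in $\F_p$. The first two lemmas show
that, by the maps $g\mapsto U(g\Lambda^b)$ and linear combinations, one can
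pass from $1$ to any non-zero symmetric polynomial and back.

\begin{lem}\label{span}
For every $\delta\ge0$ there is a $b\ge0$ such that $U(\Lambda^b)$ is non-zero
of degree $\delta$.
\end{lem}
{\it Proof}. Choose $b$ with $b(p-2)=p\delta+i$ and $0\le i\le p-3$. Then
$U(\Lambda^b)$ has degree at most $\delta$. The coefficient of $x^{-p\delta}$ in
$$\Lambda^b=x^{-b(p-2)}(1-x^{p-1})^{2b}(1-x)^{-2b}$$
is $(-1)^i\binom{-2b}i$. This equals $(-1)^i$, since $-2b\equiv i\pmod p$. \qed

\begin{lem}\label{descent}
Let $h\ne0$ be symmetric of degree $\delta$. Then $\ct(h\Lambda^l)\ne0$ for some
$l\ge0$. If $\delta\le p-2$, we may take $l\equiv b\pmod p$ with
$0\le b\le\lceil\delta/2\rceil$.
\end{lem}
{\it Proof}. We use induction on $\delta$, taking $l=0$ when $\delta=0$. Since
$\ct(h\Lambda^{b+pl})=\ct(U(h\Lambda^b)\Lambda^l)$, we need a suitable $b$ for
which $U(h\Lambda^b)$ is non-zero of degree less than $\delta$. If
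$\delta\ge p-1$, choose $0\le b<p$ with $p\mid\delta+b(p-2)$. The degree is then
exactly $(\delta+b(p-2))/p<\delta$.

Let $1\le\delta\le p-2$. For $0\le b\le\lceil\delta/2\rceil$ the degree is at
most $\delta(p-1)/p$, so it suffices to show that these $U(h\Lambda^b)$ do not
all vanish. We use the Cartier operator $\mathcal C$ on the differentials of
$\F_p(x)$ \cite{Ca}. It is additive and satisfies
$\mathcal C(f^p\omega)=f\mathcal C(\omega)$. For {\it every} generator $s$ of the
field, it sends $s^i\,ds/s$ to $s^{i/p}\,ds/s$ if $p\mid i$, and to $0$
otherwise. In particular $\mathcal C(f\,dx/x)=U(f)\,dx/x$. Put
$s=x/(1-x)$, $\bar s=-1-s$ and $t=s-s^p$. Then
$$u=\frac1{s(s+1)},\qquad\frac{dx}x=u\,ds,\qquad\Lambda=t^2u^p.$$
The function $uh$ is invariant under $s\mapsto\bar s$ and vanishes at
$s=\infty$. Its partial fraction expansion is therefore
$$uh=\pi(s)+\pi(\bar s),\qquad\pi(s)=\sum_{i=0}^\delta c_is^{-i-1},
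\qquad c_\delta\ne0.$$
Note that $2b\le\delta+1\le p-1$. So in
$t^{2b}s^{-i}=\sum_k\binom{2b}ks^{k-i}(-s^p)^{2b-k}$ only the term $k=i$ can have
an exponent divisible by $p$. Thus
$$\mathcal C(t^{2b}\pi(s)\,ds)=\psi_b(s)\,ds,\qquad
\psi_b(s)=\sum_i(-1)^i\binom{2b}ic_is^{2b-i-1}.$$
The same computation applies to the generator $\bar s$, for which
$\bar s-\bar s^p=-t$. Altogether
$$U(h\Lambda^b)=u^{b-1}\big(\psi_b(s)+\psi_b(\bar s)\big).$$
Suppose that $\psi_b(s)+\psi_b(\bar s)=0$ for all
$0\le b\le\lceil\delta/2\rceil$. The residues at $s=0$ show that $c_i=0$ for all
even $i$. So $\delta$ is odd. For $2b=\delta+1$ the function $\psi_b$ is now an
even polynomial, with constant term $-(\delta+1)c_\delta\ne0$. Then $\psi_b(s)$
and $\psi_b(-1-s)$ have the same leading term and cannot sum to zero. This is a
contradiction. \qed

A {\it word} is a string $w=c_0c_1\dots c_{K-1}$ of digits $0\le c_i<p$. It has
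length $|w|=K$ and value $[w]=\sum c_ip^i$. We write $0^L$ for a run of $L$
zeros. Let $V$ be the space of symmetric polynomials of degree less than $p$,
and define $M_w:V\to V$ by $M_wg=U^{|w|}(g\Lambda^{[w]})$. Then
$$M_{ww'}=M_{w'}M_w,\qquad M_0g=\ct(g),\qquad\ct(M_w1)=a([w]).$$
Call $w$ {\it live} if $M_w\ne0$. Among the words of length $K$, let $W(K)$ count
the live ones and $Z(K)$ those with $p\nmid a([w])$. As $V$ is finite, Lemma
\ref{descent} provides a constant $C$ such that
\begin{equation}\label{connect}
\text{for each non-zero $h\in V$ there is a $y$ with $|y|=C$ and
$\ct(M_yh)\ne0$.}
\end{equation}
The next lemma produces the exponent in Theorem \ref{main}.

\begin{lem}\label{count}
There is an algebraic integer $\rho$ with $p-1\le\rho<p-\frac14$ such that
$Z(K)\asymp W(K)\asymp\rho^K$.
\end{lem}
{\it Proof}. From $a([w0w'])=a([w])a([w'])$ we get $Z(K+K'+1)\ge Z(K)Z(K')$. By
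Fekete's lemma $\rho=\lim Z(K)^{1/K}$ exists, and $Z(K)\le\rho^{K+1}$. Segments
of live words are live. Hence $W(K)^i\ge W(iK)\ge Z(iK)$ for all $i$, and so
$W(K)\ge\rho^K$.

By Lemma \ref{span}, $V$ is spanned by the $U(\Lambda^b)$ with $b$ in a finite
set. If $w$ is live of length $K$, then by (\ref{connect}) there are such a $b$
and a word $y$ of length $C$ with
$$0\ne\ct\big(M_{wy}U(\Lambda^b)\big)=a(b+p[wy]).$$
For fixed $b$ and $y$ the last argument determines $w$. It is less than
$p^{K+C'}$ for a constant $C'$. Therefore
$$\rho^K\le W(K)\ll Z(K+C')\ll\rho^K .$$
Now $W(K)$ counts the paths of length $K$ from the identity in a finite directed
multigraph, whose vertices are the non-zero maps $M_w$. So $\rho$ is the Perron
eigenvalue of a non-negative integer matrix.

For the lower bound put $\Phi=1+E$. Modulo $x^p-1$ we have $x\Phi\equiv\Phi$ and
$\Phi^2\equiv0$, whence $g\Lambda^c\equiv g-2c\,g(1)\Phi$. The value $(Uf)(1)$
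depends only on $f$ modulo $x^p-1$. So for each digit $c$,
$$(M_cg)(1)=(Ug)(1)-2c\,g(1).$$
If $g(1)\ne0$, this is non-zero for $p-1$ digits $c$. Starting from $g=1$, we
obtain $W(K)\ge(p-1)^K$.

For the upper bound let $p^2/2<c\le p(p+1)/2$ and $g\in V$. Then $g\Lambda^c$ is
a multiple of $E(x^{p^2})$ and has degree less than $p^2(p-1)/2$. So
$U^2(g\Lambda^c)$ is a multiple of $E$ whose exponents differ by at most $p-3$,
and it must vanish. Thus $\rho^2\le W(2)\le p^2-(p+1)/2<(p-\frac14)^2$. \qed

\noindent{\tt Remark}. For $p=3$ we have $a(l)=\binom{2l}l$, so $\rho=2$. For
$p=5$ put $g_t=1+t(x+x^{-1})$ and $g_*=2g_1+x^2+x^{-2}$. Up to non-zero scalars
the digits act as follows, and this yields the cubic given in Section 2.
\begin{center}
\begin{tabular}{c|ccccc}
&$M_0$&$M_1$&$M_2$&$M_3$&$M_4$\\ \hline
$g_0$&$g_0$&$g_0$&$g_1$&0&$g_*$\\
$g_1$&$g_0$&0&$g_0$&$g_*$&$g_*$\\
$g_2$&$g_0$&$g_0$&$g_4$&$g_*$&$g_*$\\
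$g_4$&$g_0$&$g_0$&$g_2$&$g_*$&$g_*$\\
$g_*$&$g_0$&$g_4$&0&$g_*$&$g_*$
\end{tabular}
\end{center}

We deduce that nearly all live words contain long runs of zeros.

\begin{lem}\label{runs}
For each $L\ge1$ there is a $\sigma<\rho$ such that the number $W_L(K)$ of live
words of length $K$ not containing $0^L$ is $O(\sigma^K)$.
\end{lem}
{\it Proof}. Since $W_L$ is submultiplicative, it is enough to find one $K$ with
$W_L(K)<\rho^K$. Suppose there is none. Let $N$ be large and $K\le N-C-L$. For
each $w$ counted by $W_L(K)$, use (\ref{connect}) to choose $y$ of length $C$
with $\ct\circ M_{wy}\ne0$. The word $wy0^Lw'$ is live whenever
$p\nmid a([w'])$. This gives $\gg\rho^N$ live words of length $N$, uniformly in
$K$. In each of them the first occurrence of $0^L$ ends at a position in
$(K,K+C+L]$, so no word arises from more than $C+L$ values of $K$. Hence
$W(N)\gg N\rho^N$, contradicting Lemma \ref{count}. \qed

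\subsection{The sequence $v_n$ modulo prime powers}

The following lemma is the source of the powers of $\log X$ in the lower bound.

\begin{lem}\label{once}
There is an $l\ge0$ with $\nu_p(a(pl))=1$.
\end{lem}
{\it Proof}. Put $c=(p+1)/2$ and $E^p=E(x^p)+pH$. Since $U(E)=0$, the symmetric
polynomial $h=U(\Lambda^c)/p=x^{-c}U(HE)$ has integer coefficients. We have
$$\Lambda^c=x^{1-p(p-1)/2}(1-x^{p-1})^{p+1}(1-x)^{-p-1}.$$
So $h$ has degree at most $(p-3)/2$, and its coefficient of $x^{-(p-3)/2}$ is
$$\frac1p\Big(\binom{2p-1}{p-1}-(p+1)\Big)\equiv-1\pmod p,$$
by Babbage's congruence $\binom{2p-1}{p-1}\equiv1\pmod{p^2}$. Lemma
\ref{descent} now gives an $l'$ such that $p$ divides neither
$\ct(h\Lambda^{l'})$ nor $\mu=2l'+1$. Take $l=pl'+c$, so that $2l=p\mu+1$. Using
(\ref{frob}) and $U(E_*)=0$ we find, modulo $p^2$,
\begin{align*}
a(pl)&=\big[E^{p^2\mu}E^p\big]_{x^{p^2l}}\equiv\big[E^{p\mu}E_*\big]_{x^{pl}}
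\equiv\big[E(x^p)^\mu E_*+p\mu E(x^p)^{\mu-1}HE\big]_{x^{pl}}\\
&=p\mu\big[E^{\mu-1}U(HE)\big]_{x^l}=p\mu\,\ct(h\Lambda^{l'}).
\end{align*}
This has valuation one. \qed

By (\ref{trivial}), only finitely many $n\in S_{p,j}$ have $p\mid D$, and we
ignore them. Fix $e\ge1$ and $1\le b\le p^e$ such that $d=2b-3$ is prime to $p$.
Put
$$P=(d^2\Lambda)^{p^{e-1}},\qquad Q=-\tfrac12uF_d,\qquad A(l)=\ct(P^l),
\qquad\tau=d^{2p^{e-1}},$$
where $F_{-1}=1$. Then $\tau^{p-1}\equiv1\pmod{p^e}$, and (\ref{frob}) gives
\begin{equation}\label{Aa}
A(l)\equiv\tau^la(l)\ ({\rm mod}\ p),\qquad
A(l)\equiv\tau^la(pl)\ ({\rm mod}\ p^2)\ \text{ if }e\ge2.
\end{equation}
Let $V_e$ be the module of symmetric polynomials over $\Z/p^e\Z$ of degree less
than $p^e$. It contains $P$ and $Q$, and it is stable under the maps
$T_wg=U^{|w|}(gP^{[w]})$. We abbreviate $v(w)=v_{b+p^e[w]}$ and $A(w)=A([w])$.

\begin{lem}\label{reduce}
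We have $T_{ww'}=T_{w'}T_w$. Modulo $p^e$ we have $v(w)\equiv\ct(T_wQ)$ and
$$v(w0^ew')\equiv v(w)A(w'),\qquad A(w0^ew')\equiv A(w)A(w'),\qquad
A(0w)\equiv A(w).$$
\end{lem}
{\it Proof}. The first claim holds because $P^p\equiv P(x^p)\pmod{p^e}$. If
$n=b+p^el$, then $D=d+2lp^e$. Applying Lemma \ref{bauer} to the last $2lp^e$
linear factors in (\ref{FD}) gives $F_D\equiv F_dP^l$. Thus
$v(w)\equiv\ct(QP^{[w]})=\ct(T_wQ)$. The rest follows from
$A(w)\equiv\ct(T_w1)$, $T_{0^e}g=\ct(g)$ and $T_01=1$. \qed

\begin{lem}\label{upper}
Let $0\le j<e$. There are $O(K^j\rho^K)$ words $w$ of length $K\ge1$ with
$T_w\not\equiv0\pmod{p^{j+1}}$. For fixed $L$, only $O(\sigma^K)$ of them do not
contain $0^L$, for some $1<\sigma<\rho$.
\end{lem}
{\it Proof}. Modulo $p$ we have $P\equiv\tau\Lambda(x^{p^{e-1}})$. So for
$|y|=e-1$ and $g\in V_e$,
$$T_{wy}g\equiv\tau^{[wy]}\Lambda^{[y]}M_w(U^{e-1}g)\pmod p.$$
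This vanishes unless $w$ is live. Given any word, remove its longest live
initial segment together with the next $e$ digits (or as many as remain), and
repeat. Every piece in which all $e$ digits are present has an operator
divisible by $p$. Hence a word with $T_w\not\equiv0\pmod{p^{j+1}}$ has the form
$w_0y_0\cdots w_jy_j$, with $w_i$ live (possibly empty) and $|y_i|\le e$. There
are $O(K^j)$ choices for the $y_i$ and the lengths of the $w_i$. Now apply Lemma
\ref{count}, respectively Lemma \ref{runs}, to each $w_i$. In the second case the
factor $K^j$ is absorbed by enlarging $\sigma$. \qed

\noindent{\it Proof of Theorem} \ref{main}, {\it part} 1. Take $e=j+1$. The upper
bound follows from Lemmas \ref{reduce} and \ref{upper} on summing over $b$.

For the lower bound take $b=2$, so that $v_b=1$. If $j\ge1$, then Lemma
\ref{once} and (\ref{Aa}) give a word $z$ with $\nu_p(A(z))=1$. Consider the
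words
$$w=0^ew_0\,(0^ez0^e)\,w_1\cdots(0^ez0^e)\,w_j,\qquad p\nmid a([w_i]),$$
of a large length $K$. They satisfy $v(w)\equiv A(z)^j\prod_iA(w_i)\pmod{p^{j+1}}$,
so $\nu_p(v(w))=j$. By Lemma \ref{count} there are $\gg K^j\rho^K$ tuples
$(w_0,\dots,w_j)$.

It remains to see that each $w$ comes from boundedly many tuples. For an initial
segment $w'$ of $w$, let $\lambda(w')$ be the largest $i\le e$ with
$T_{w'}Q\in p^iV_e$. This is non-decreasing along $w$. It equals $i-1$ just
before the $i$th displayed copy of $z$, and it equals $i$ after $|z|+e$ further
digits. So $w$ determines the position of each copy up to $|z|+e$
possibilities. Hence $S_{p,j}(p^{K+e})\gg K^j\rho^K$. \qed

To prove equidistribution we exchange blocks of digits. Let $m\ge1$ be prime to
$p$. Let $G$ be the subgroup of $\Z/m\Z\times(\Z/p^e\Z)^*$ generated by the pairs
$(l,A(l))$ with $p\nmid a(l)$.

\begin{lem}\label{group}
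The group $G$ contains $(2,1)$ and projects onto $(\Z/p^e\Z)^*$.
\end{lem}
{\it Proof}. As $A(p)\equiv A(1)$, the generators with $l=p$ and $l=1$ give
$(p-1,1)\in G$. It follows that $(0,A(1)^{p-1})\in G$. If $e\ge2$, then Lemma
\ref{values} and (\ref{Aa}) give
$$A(1)^{p-1}\equiv(p-1)^{p-1}\equiv1+p\pmod{p^2}.$$
So $G$ contains every $(0,\gamma)$ with $\gamma\equiv1\pmod p$, and we may reduce
the second coordinate modulo $p$. For $p=3$ we have $\tau\equiv1$, and the
element $(1,-1)$ suffices. For $p\ge5$, Lemma \ref{values} shows that $G$
contains $(1,-\tau)$ and $(2,-\tau^2)$. It therefore contains $(1,\tau)$, and
then every $(0,a(l))$ with $p\nmid a(l)$. These $a(l)$ include
$-1,2,4,\dots,p-3$, which generate $\F_p^*$. So $G$ is the whole group. \qed

The next lemma underlies parts 2 and 3 of Theorem \ref{main}.

\begin{lem}\label{packets}
Let $0\le j<e$. There is an $\eta>0$ such that, with $O(X^{\theta-\eta})$
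exceptions, the $n\le X$ in $S_{p,j}$ with $n\equiv b\pmod{p^e}$ can be
partitioned into packets of the following kind. A packet has $|G|$ elements, and
for one of them, $n_0$, its pairs $(n\bmod m,\ v_n\bmod p^e)$ are
$$(n_0+p^e\alpha,\ \gamma\,v_{n_0}),\qquad(\alpha,\gamma)\in G.$$
\end{lem}
{\it Proof}. Choose a large $L_0$ with $p^{L_0}\equiv1\pmod m$. Every generator
of $G$ is $([y],A(y))$ for a word $y$ of length $L_0$ ending in $0^e$. By Lemma
\ref{reduce}, concatenation of such words corresponds to the group law, and
$0^{L_0}$ gives the identity. So there are a multiple $L$ of $L_0$ and a set
$\mathcal Y\ni0^L$ of words of length $L$, each of the form $0^ey'0^e$, such that
$y\mapsto([y],A(y))$ is a bijection from $\mathcal Y$ to $G$. If
$y\in\mathcal Y$ and $L$ divides $|w_1|$, then
\begin{equation}\label{swap}
\begin{split}
[w_1yw_2]&\equiv[w_10^Lw_2]+[y]\pmod m,\\
v(w_1yw_2)&\equiv A(y)\,v(w_10^Lw_2)\pmod{p^e}.
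\end{split}
\end{equation}

Write $n=b+p^el$. The range of $l$ is a disjoint union of sets
$\{[ww']:|w|=K\}$ with $w'$ fixed, in which each $K\le\log_pX$ occurs at most
$p-1$ times. In one such set, cut $w$ from the left into slots of length $L$,
leaving a shorter remainder. If some slot holds a word of $\mathcal Y$, let the
first such slot run through $\mathcal Y$ while all other digits stay fixed. This
partitions these $w$ into classes of size $|G|$. By (\ref{swap}) each class
either avoids $S_{p,j}$ or is a packet.

The other $w$ do not contain $0^{2L}$. If $\nu_p(v(ww'))=j$, they also satisfy
$T_w\not\equiv0\pmod{p^{j+1}}$. By Lemma \ref{upper} there are $O(\sigma^K)$ such
$w$, with $1<\sigma<\rho$. Summing over $K$ bounds the exceptions. \qed

\noindent{\it Proof of Theorem} \ref{main}, {\it part} 2. Apply Lemma
\ref{packets} for every $b$, with $j+e$ in place of $e$ and with $m=2^{q+1}$. By
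Lemma \ref{group}, within a packet $v_n/p^j$ takes every unit value modulo $p^e$
equally often. Since $(2,1)\in G$, the $n$ giving any one value run once through
one or both parity classes modulo $m$.

By (\ref{two}) we have $\nu_2(v_n-v_{n'})=\nu_2(n-n')$ whenever $n-n'$ is even.
So on each parity class $v_n$ takes every unit value modulo $2^q$ equally often,
and so does $v_n/p^j$. Hence $v_n/p^j$ is exactly equidistributed over
$(\Z/k\Z)^*$ on every packet. \qed

\subsection{Digits and composite moduli}

{\it Proof of Theorem} \ref{kummer}. The right hand side is at most $(n-1)/p$. By
(\ref{trivial}) we may therefore assume that $n\ge2$ and $p\nmid D$. Let $I$ be
the ideal $(p,E)$ of $R$. Since $I^p\subset(p,E(x^p))$ and $R/pR$ is a domain,
$$U(I^m)\subset I^{\lfloor m/p\rfloor},\qquad I^{m+1}\cap pR=pI^m.$$
Let $\mathcal G_N$ consist of the symmetric $f\in I^{\lfloor2N/p\rfloor}$ whose
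reduction modulo $p^{i+1}$ has degree at most $N(p-2)/p+1+i$ for every $i\ge0$.

First, $uF_D\in\mathcal G_N$ for $N=n-1$. Indeed $F_D$ has $2N$ linear factors,
so it lies in $I^{\lfloor2N/p\rfloor}$ by Lemma \ref{bauer}. Moreover $uF_D$ has
degree $N$, and exactly $\lfloor D/p\rfloor\ge2N/p-1$ of the coefficients
$j(D-j)$ with $1\le j<N$ in (\ref{FD}) are divisible by $p$.

Now let $N\ge0$ be arbitrary, $f\in\mathcal G_N$ and $N'=\lfloor N/p\rfloor$.
Modulo $p^{i+2}$ the degree of $Uf$ is at most
\begin{equation}\label{deg}
\frac1p\Big(\frac{N(p-2)}p+2+i\Big)\le\frac{N'(p-2)}p+1+i.
\end{equation}
In particular $Uf\in\mathcal G_{N'}$.

Suppose that the two lowest digits of $N$ form a pair counted in the theorem.
Then $N=p^2m+c$ with $p^2/2<c<p(p+1)/2$, and $Uf\in I^{2m+1}$. Modulo $p$ the
degree of $Uf$ is at most
$$m(p-2)+\frac{c(p-2)+p}{p^2}<m(p-2)+\frac{p-1}2 .$$
So its exponents differ by at most $(2m+1)(p-2)-1$, which is impossible for a
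non-zero multiple of $E^{2m+1}$. Thus $Uf\in pI^{2m}$. As
$\lfloor2N'/p\rfloor=2m$, inequality (\ref{deg}) shows that
$Uf\in p\,\mathcal G_{N'}$.

Applying $U$ repeatedly to $uF_D$, we gain a factor $p$ for each pair counted,
while the constant term remains $-2v_n$. \qed

\noindent{\it Proof of Theorem} \ref{main}, {\it part} 3. We may assume that
$k=\ell^c$ for an odd prime $\ell\ne p$. Let $\varepsilon>0$. For large $K$, at
most $\varepsilon\ell^K$ strings of $K$ digits in base $\ell$ contain fewer than
$c$ of the pairs in Theorem \ref{kummer}. So the $n$ with $k\nmid v_n$ lie in at
most $\varepsilon m$ classes modulo $m=\ell^K$. Apply Lemma \ref{packets} with
this $m$ and $e=j+1$. As $m$ is odd and $(2,1)\in G$, every packet is
equidistributed modulo $m$. By part 1, the $n$ in question have upper relative
density at most $\varepsilon$ in $S_{p,j}$. \qed

\noindent{\it Proof of Corollary} \ref{tables}. By part 1 of Theorem \ref{main},
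a fixed odd integer divides $v_n$ for almost all $n$. With (\ref{two}) this gives
the first claim. The second follows from parts 1 and 2 of that theorem. So does
the third when $k$ is an odd prime, and the case $k=2$ is trivial.

If $k>2$ is even, the class $2$ never occurs. If $k$ is odd and composite, let
$p\mid k$. The class $1$ then has relative density zero among the non-zero
entries. For $k$ a power of $p$, this is because $S_{p,0}(X)=o(S_{p,1}(X))$.
Otherwise it follows from part 3 of Theorem \ref{main} with $j=0$. \qed

\subsection{The row of zeros}

{\it Proof of Theorem} \ref{zerorow}. Part 1. Here $D=pm$. In the second product
of (\ref{FD}), the factors with $p\mid j$ contribute $p^{2r+2}\sum f_iu^i$. There
are $\kappa=n-r-2$ other factors. Over these, the product of the $j(D-j)$ is
$\Gamma=(pm)!/(p^mm!)$, and they contribute
$$\Gamma\prod_j\Big(u+\frac{D^2}{j(D-j)}\Big)\equiv
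\Gamma\Big(u^\kappa+D^2u^{\kappa-1}\sum_j\frac1{j(D-j)}\Big)\pmod{p^4}.$$
Modulo $p$ the last sum equals $-\frac m2\sum_{j=1}^{p-1}j^{-2}$, which vanishes
for $p\ge5$. So the contribution is $\Gamma u^\kappa$ modulo $p^3$, or modulo
$p^2$ if $p=3$. It remains to use $\ct(u^h)=B_h$.

Part 2. Wilson's theorem gives $\Gamma\equiv-1\pmod p$. By part 1,
\begin{equation}\label{modp}
\frac{v_n}{p^{2r+2}}\equiv\frac12\sum_{h=-1}^{r-1}f_{r-1-h}\,
B_{rp+\frac{p-1}2-h}\pmod p.
\end{equation}
For $0\le h<p$ we have $B_h=4^h\binom{-1/2}h\equiv4^h\binom{(p-1)/2}h$, and
$B_{ip+h}\equiv B_iB_h$ by Lucas's theorem. Consequently the term $h=-1$ in
(\ref{modp}) vanishes, and
$$B_{rp+\frac{p-1}2-h}\equiv B_rB_h16^{-h}\pmod p\qquad(0\le h<p),$$
both sides being zero when $h>p/2$. For $p\ge r$ this proves (\ref{row}) with the
stated expression in place of $C_r$. That expression is thus congruent to $C_r$
modulo all large primes, and so equals it.

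Part 3. For $r=p+1$ only the term $h=p$ is not covered by the last congruence.
Modulo $p$ its two sides are $B_{p^2+(p-1)/2}\equiv-2$ and
$B_{p+1}B_p16^{-p}\equiv-\frac12$. Hence
$$v_n/p^{2r+2}-C_r\equiv-\tfrac34f_0=-\tfrac34(2p+3)^{2r+2}\pmod p,$$
which is non-zero for $p\ge5$. For $p=3$ and $r=11$ we have
$\sum f_iu^i\equiv(1+u)^4$, so that
$$v_{36}/3^{24}\equiv\tfrac12(B_{24}+B_{25}+B_{27}+B_{28})\equiv1\pmod3.$$
On the other hand $C_{11}\equiv0\pmod 3$, because $3\mid B_{11}$. \qed

\section{Conclusion}

The natural density of the $v_n$ in every residue class is now known. For moduli
with at most one odd prime factor, the distribution of the non-zero entries is
known as well. We have not determined how often $v_n$ is prime to two or more odd
primes at once. Part 3 of Theorem \ref{main} gives only an upper bound, and we do
not know whether $v_n$ visits every class modulo every odd integer. This calls
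for control of digits in several bases simultaneously, as does Graham's question
whether $\binom{2n}n$ is infinitely often prime to $105$ (see \cite{BC}).

\end{document}
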